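\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\def\irr#1{{\rm Irr}(#1)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}
\def\oh#1#2{{\bf O}_{#1}(#2)}
\def\fitt#1{{\bf F}(#1)}
\def\z#1{{\bf Z}(#1)}
\def\V#1{{\bf V}(#1)}
\def\N#1{{\bf N}(#1)}
\def\K#1{{\bf K}(#1)}
\def\Pv#1{{\rm P}_{\bf v}(#1)}
\def\nor{\trianglelefteq}
\def\la{\langle}\def\ra{\rangle}
\def\ZZ{\mathbb{Z}}\def\QQ{\mathbb{Q}}\def\FF{\mathbb{F}}
\def\cO{\mathcal{O}}\def\cM{\mathcal{M}}\def\cZ{\mathcal{Z}}
\def\cE{\mathcal{E}}\def\cR{\mathcal{R}}\def\cP{\mathcal{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{hy}[lem]{Setting}
\theoremstyle{definition}
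\newtheorem{rem}[lem]{Remark}

\title{Finite groups whose proportion of vanishing elements is at most $7/8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Pv G$ be the proportion of the elements of a finite group $G$ at which some
irreducible character vanishes. Yang, Zeng and Dolfi classified the groups with
$\Pv G<\Pv{A_7}$. We extend the classification to $\Pv G\le\frac78$ and list the
infinitely many values that occur. The set of values of ${\rm P}_{\bf v}$ is well
ordered exactly up to $\frac78$, and it has continuum many limit points in every
interval $(\frac78,\frac78+\varepsilon)$.
\end{abstract}

\textbf{2020 MR Subject Classification}\,\, 20C15.

\section{Introduction}

An element $g$ of a finite group $G$ is called \emph{vanishing} if $\chi(g)=0$ for
some $\chi\in\irr G$. Let $\V G$ be the set of these elements, let $\N G=G-\V G$, and put
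$$\Pv G=\frac{|\V G|}{|G|}.$$
One would like to know the set $\cP$ of all the numbers $\Pv G$, and the groups that
realize each of them. Morotti and Tong-Viet~\cite{MTV} proved that $\Pv G\ge\frac12$
for nonabelian $G$, and described the case of equality. Moret\'o and Tiep~\cite{MT}
proved that $G$ is solvable when $\Pv G<\mathfrak a=\Pv{A_7}=\frac{1067}{1260}$.
Under the same hypothesis, Zeng, Yang and Dolfi~\cite{ZYD} showed that $\N G$ is an
abelian normal subgroup, so that $\Pv G=\frac{m-1}m$ with $m\le6$, and they then
classified these groups in \cite[Theorem A]{YZD}. To our knowledge, no classification
was available at or above $\mathfrak a$.

Here we carry the classification to $\frac78$. In the new range $G$ may be
nonsolvable, $\N G$ may be a nonabelian subgroup or no subgroup at all, and
infinitely many values appear.

We need one definition. A normal subgroup $K$ of $G$ is \emph{of Suzuki type} if
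$[G:K]=7$, $[K:\z K]=8$ and $G$ acts nontrivially on $K/\z K$. An example is a Sylow
$2$-subgroup of ${\rm Sz}(8)$ inside its normalizer. Modules are right modules, and a
\emph{section} of a module is a quotient of a submodule.

\begin{thmA}
Let $G$ be a finite group. Then $\mathfrak a\le\Pv G\le\frac78$ if and only if one of
the following holds.
\begin{description}
\item[(a)] $G\cong A_7\times Z$ with $Z$ abelian. Here $\Pv G=\mathfrak a$.
\item[(b)] $G$ is nonabelian and has a normal subgroup $K$ of index $7$, abelian or of
Suzuki type, with $\oh7K\le\z G$. The set $\pi$ of the primes in $\{2,3,5\}$ that
divide $|[K,G]|$ satisfies one of the following.
\begin{description}
\item[(b1)] $2\notin\pi$ or $\pi=\{2\}$. Here $\Pv G=\frac67$.
\item[(b2)] $\pi=\{2,q\}$ with $q\in\{3,5\}$, and the nontrivial composition factors
of the $G$-module $\oh2{K/K'}$ are all isomorphic. Here $\Pv G=\frac67$ if $K$ is
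abelian, and otherwise
$$\Pv G=\frac67+\frac1{64}(1-8^{-k})(1-q^{-6l}),$$
where $|[\oh2K,G]|=8^{k+2}$ and $|[\oh qK,G]|=q^{6l}$.
\end{description}
\item[(c)] $G$ has an abelian normal subgroup $A$ of index $8$ with
$\oh2A=\oh2{\z G}$ and, writing $H=G/A$, no section of the $H$-module $A$ is
isomorphic to
\begin{equation}\label{forb}
(h_1-h_2)\FF_3H\ \oplus\ (h_3+2h_4+3h_5+4h_6)\FF_5H
\end{equation}
for six distinct elements $h_1,\dots,h_6\in H$. Here $\Pv G=\frac78$.
\end{description}
\end{thmA}

With \cite[Theorem A]{YZD}, this describes all groups with $\Pv G\le\frac78$. The next
result explains the choice of the endpoint.

\begin{thmB}\
\begin{description}
\item[(1)] The set $\cP\cap[0,\frac78]$ consists of $\mathfrak a$, the numbers
$\frac{m-1}m$ for $1\le m\le8$, and the numbers
$\frac67+\frac1{64}(1-8^{-k})(1-q^{-6l})$ for $k,l\ge1$ and $q\in\{3,5\}$. It is well
ordered, and its smallest limit point is $\frac{3121}{3584}$.
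\item[(2)] We have $\frac78+\frac1{3\cdot4^f}\in\cP$ for all $f\ge3$. For every
$\varepsilon>0$, the set $\cP$ has continuum many limit points in
$(\frac78,\frac78+\varepsilon)$.
\end{description}
\end{thmB}

So $[0,\frac78]$ is the largest initial interval on which $\cP$ is well ordered, and
$\cP$ has irrational limit points. The commuting probability behaves differently: by
Eberhard~\cite{Eb}, its values are well ordered by $>$ and have only rational limit
points. The structural part of our argument reaches somewhat further than Theorem~A.

\begin{thmC}
Suppose that $\Pv G<\frac89$, and let $K=\la\N G\ra$. Then $G\cong A_7\times Z$ with
$Z$ abelian, or $K$ is abelian of index at most $8$, or $K$ is of Suzuki type. If
$\frac78<\Pv G<\frac89$, then $K$ is abelian and $G/K$ is cyclic of order $6$ or has
order $8$.
\end{thmC}

We do not obtain a full classification above $\frac78$. In particular, we leave open
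whether $\Pv G\le1-\varepsilon$ forces an abelian normal subgroup of index bounded in
terms of $\varepsilon$.

The use of vanishing sums of roots of unity in this problem comes from \cite{ZYD,YZD}.
Nonabelian normal Sylow subgroups made of non-vanishing elements were found by Isaacs,
Navarro and Wolf \cite[Theorem 5.1]{INW}. Their conjecture that $\N G\subseteq\fitt G$
for solvable $G$ has recently been proved by Yan and Zhang~\cite{YZ} and by
Rossi~\cite{Ro}; we give a short direct proof of the special case that we need. Our
treatment of nonsolvable groups develops arguments of \cite{DNPST,MTV} and depends on
the classification of finite simple groups.

Section 2 lists the known results that we use. Section 3 studies modules for groups of
order at most $8$, and proves three lemmas on simple groups. The theorems are proved in
Section 4. Groups are finite, and character-theoretic notation is as in~\cite{Is}.

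\section{Preliminaries}

We write $\nu(G)=1-\Pv G$ and $\K G=\la\N G\ra$. Thus $\K G\nor G$ and
$\nu(G)\le1/[G:\K G]$.

\begin{lem}\label{basic}
Let $M\nor G$ and $x\in\N G$.
\begin{description}
\item[(1)] $xM\in\N{G/M}$. Hence $\nu(G)\le\nu(G/M)$ and $\K GM/M\le\K{G/M}$.
\item[(2)] Every $\theta\in\irr M$ has a $G$-conjugate fixed by $x$ and, if $x\in M$,
a $G$-conjugate that is nonzero at $x$.
\item[(3)] If $M\ne1$, then $xM$ is not contained in a conjugacy class of $G$.
\item[(4)] If $M$ has a character of $p$-defect zero, then $\la x\ra\cap M$ is a
$p'$-group.
\end{description}
\end{lem}
\begin{proof}
Part (1) follows by inflation, and (2) by Clifford theory (compare
\cite[Lemma 2.3]{INW}). For (3), note that $\sum_{u\in M}\chi(xu)=0$ if
$\chi\in\irr G$ and $M\not\le\ker\chi$. For (4), take $\chi\in\irr G$ over the given
character. As $\chi(x)\ne0$, the $p$-part of $x$ lies in a defect group of the block of
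$\chi$, and this group meets $M$ trivially \cite[Corollary 5.9, Theorem 9.26]{Na}.
\end{proof}

\begin{lem}[{\cite[Lemma 2.6]{ZYD}}]\label{ind}
Let $A\nor G$ and $a\in A$. Then $a\in\V G$ if and only if $\alpha^G(a)=0$ for some
$\alpha\in\irr A$.
\end{lem}

\begin{lem}\label{central}
If $K=\K G$ is nilpotent and $G/K$ is a $p$-group, then $\oh pK\le\z G$.
\end{lem}
\begin{proof}
The non-vanishing elements of a $p$-group are central \cite{INW}. Applying this to
$G/\oh{p'}K$ gives $[\oh pK,G]\le\oh pK\cap\oh{p'}K=1$.
\end{proof}

Let $R_p$ be the formal sum of the $p$-th roots of unity, and let $\omega$ be a
primitive cube root of unity. Replacing $j$ of the terms $\zeta$ of $R_p$ by
$(-\omega\zeta)+(-\omega^2\zeta)$ gives a sum of type $(R_p:jR_3)$, with $p+j$ terms.

\begin{lem}[{\cite[Theorem 3.1]{PR}}]\label{sums}
A vanishing sum of at most eight roots of unity splits into subsums each of which is,
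up to multiplication by a root of unity, of type $R_2$, $R_3$, $R_5$, $R_7$,
$(R_5:jR_3)$ with $1\le j\le3$, or $(R_7:R_3)$.
\end{lem}

For a nonabelian simple group $S$, let ${\bf N}^*(S)$ be the set of $s\in S$ such that
every $\Aut(S)$-orbit on $\irr S$ contains a character that is nonzero at $s$.

\begin{lem}\label{simple}
Let $S$ be a nonabelian simple group.
\begin{description}
\item[(1)] A non-inner automorphism of $S$ moves some conjugacy class, and hence some
irreducible character, of $S$ {\rm\cite[Theorem C]{FS}}.
\item[(2)] $S$ has at most $|S|/12$ conjugacy classes {\rm\cite{Di}}.
\item[(3)] $S$ has a character of $p$-defect zero for every prime $p$, unless possibly
$S=A_n$ with $n=7$ or $n\ge9$, or $S$ is one of $M_{12}$, $M_{22}$, $M_{24}$, $J_2$,
$HS$, $Suz$, $Ru$, $Co_1$, $Co_3$, $B$ {\rm\cite[Corollary 2]{GO}}.
\item[(4)] The character tables in {\rm\cite{At}} show the following. The ten sporadic
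groups in {\rm(3)} satisfy $|{\bf N}^*(S)|<|S|/9$. The set ${\bf N}^*(A_7)=\N{A_7}$ has
$386$ elements, of which $210$ have order $6$. Each of $2.A_7$ and $3.A_7$ has an
irreducible character that vanishes on all preimages of elements of order $6$ (any
faithful one, and one of degree $24$, respectively).
\end{description}
\end{lem}

\begin{rem}\label{suz}
Let $K\nor G$ be of Suzuki type. Then $W=K/\z K$ is a simple $G/K$-module of order $8$,
whose seven nontrivial elements are conjugate, and $K$ has class $2$. As
$\Lambda^2W\cong W^*$ is simple, the commutator map $\Lambda^2W\to K'$ is an
isomorphism. So two elements of $K$ commute only if their images in $W$ are dependent.
A nonzero alternating form on $W$ has a radical of order $2$. Hence a nonlinear
$\theta\in\irr K$ has $[\z\theta:\z K]=2$, and it vanishes exactly on $K-\z\theta$.
\end{rem}

\section{Auxiliary results}

The first three subsections use the following setting.

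\begin{hy}\label{set}
Let $H$ be a group, $A$ a finite $H$-module written additively, and
$e(t)=\exp(2\pi it)$. Call $a\in A$ \emph{vanishing} if
$\sum_{h\in H}e(\lambda(ah))=0$ for some $\lambda\in{\rm Hom}(A,\QQ/\ZZ)$. Let
$\rho(A)$ be the proportion of vanishing elements in $A$.
\end{hy}

If $A$ is an abelian normal subgroup of $G$ and $H=G/A$, this agrees with vanishing in
$G$, by Lemma~\ref{ind}. If also $\N G\subseteq A$, then
\begin{equation}\label{nurho}
\nu(G)=\frac{1-\rho(A)}{|H|}.
\end{equation}
Preimages of vanishing elements are vanishing, so $\rho(A)\ge\rho(A/B)$ for submodules
$B$. A direct summand on which $H$ acts trivially has no effect on $\rho$.

Let $\cM$ be the $H$-module of formal sums $z=\sum z_hh$ with $z_h\in\QQ/\ZZ$. Call $z$
\emph{null} if $\sum e(z_h)=0$, and \emph{constant} if all $z_h$ are equal. Adding a
constant preserves nullity. The homomorphisms $A\to\cM$ are the maps
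$a\mapsto\sum\lambda(ah^{-1})h$, and $\lambda$ can be extended from any subgroup. So $a$
is vanishing if and only if some homomorphism $a\ZZ H\to\cM$ sends $a$ to a null
element. In particular, $\rho(A)>0$ if and only if $A$ has a section isomorphic to
$z\ZZ H$ for some null $z$.

\subsection{Orders $2$, $3$, $4$, $5$ and $7$}

\begin{lem}\label{small}
Suppose that $2\le|H|\le5$ and $(|A|,|H|)=1$. Then $\rho(A)=0$, or $|H|=5$ and
$\rho(A)>\frac12$.
\end{lem}
\begin{proof}
By Lemma~\ref{sums}, a null element of order prime to $|H|$ exists only for $|H|=5$,
and it has type $R_2+R_3$. Its $2$-part and $3$-part are nonconstant. So, if
$\rho(A)>0$, then $A$ maps onto $U\oplus V$, where $U$ and $V$ are the simple modules of
orders $2^4$ and $3^4$. By \cite[Lemma 3.3]{ZYD},
$\rho(U\oplus V)=\frac{15}{16}\cdot\frac{80}{81}$.
\end{proof}

The group $C_7$ has two nontrivial simple modules $W_1$ and $W_2\cong W_1^*$ over
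$\FF_2$, of dimension $3$. For $q=3,5$ it has just one over $\FF_q$, say $V_q$, of
dimension $6$. If $7\nmid|A|$, then $A$ is the direct sum of its submodules $A(X)$, for
$X$ simple, where all composition factors of $A(X)$ are isomorphic to $X$.

\begin{pro}\label{seven}
Let $H\cong C_7$ and $7\nmid|A|$. Then $a\in A$ is vanishing if and only if its
component in $A(X)$ is nonzero for all $X$ in one of the triples
$$\{W_1,W_2,V_3\},\quad\{W_1,W_2,V_5\},\quad\{W_1,V_3,V_5\},\quad\{W_2,V_3,V_5\}.$$
In particular, $\rho(A)=0$ or $\rho(A)>\frac34$.
\end{pro}
\begin{proof}
The elements of $\cM$ killed by $q$ and with coefficient sum zero form the module $V_q$
for $q=3,5$, and $W_1\oplus W_2$ for $q=2$. The nonzero elements of $W_i$ have supports
of size $4$. If $a$ has nonzero components for a triple, then $a$ can be mapped to any
element of the sum of the three modules. Up to a constant, this sum contains a null
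element. For the first two triples take type $R_2+R_2+R_3$, respectively $R_2+R_5$. For
the last two take type $(R_5:2R_3)$, whose $2$-part has a support of size $4$ that we
may place as we wish.

Conversely, let $a$ map to a null element $z$. By Lemma~\ref{sums}, $z$ has one of these
three types. In type $(R_5:2R_3)$ the $2$-, $3$- and $5$-parts of $z$ are nonconstant,
and we are done. In the other two types the $3$-part or the $5$-part is nonconstant.
Let $f$ be the $2$-part, adjusted by a constant to have coefficient sum zero. Then $H$
splits into a block $B$ of size $3$ or $5$ on which $f$ is constant, and pairs on each
of which the values of $f$ differ by $\frac12$. It remains to exclude that
$f\in\cM(W_i)$ for a single $i$.

Assume that it is. For a suitable generator $\sigma$ of $H$, the element
$\sigma+\sigma^2+\sigma^4$ acts on $\cM(W_i)$ as the root $\eta\equiv2\pmod4$ of
$X^2+X+2$ in $\ZZ_2$. Writing $f=\sum f_j\sigma^{-j}$, we get
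\begin{equation}\label{rec}
f_{j+1}+f_{j+2}+f_{j+4}=\eta f_j\qquad(j\in\ZZ/7).
\end{equation}
The supports of the nonzero elements of $W_i$ are then the translates of $\{0,3,5,6\}$.
If $2f=0$, the support of $f$ has size $1$, $2$, $5$ or $6$, which is impossible. So
$f$ has order $2^n\ge4$. Now $2^{n-1}f$ is constant on $B$ and on each pair, so $|B|=3$
and its support is the union of the two pairs. After a translation, $B=\{1,2,4\}$.
Regard $g=2^{n-2}f$ as a function with values in $\ZZ/4$, equal to $c$ on $B$ and odd
elsewhere. Then (\ref{rec}) with $j=0$ gives $3c=2$. But each pair contributes $0$ to
$\sum g_j$ if $n=2$, and $2$ if $n>2$. Hence $3c=\sum g_j=0$, a contradiction.

The last assertion follows from $(\frac78)^2(1-3^{-6})>\frac34$.
\end{proof}

\subsection{Order $6$}

\begin{hy}\label{set6}
Let $H=\la x,y\ra$ have order $6$, with $o(x)=3$ and $o(y)=2$, and let $A$ be a
$2$-group with $\cent Ax=0$.
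\end{hy}

In this setting $A$ is a module over $\cO=\ZZ_2[\omega]$, with $\omega$ acting as $x$.
Let $E=\QQ_2(\omega)/\cO$. This is an injective $\cO$-module, and its finite submodules
are the $E_n=2^{-n}\cO/\cO$, of order $4^n$. Let $\cZ$ be the set of pairs
$$\Big(\omega^i\big(r+\tfrac\omega2\big),\ \omega^j\big(r\pm\tfrac14+\tfrac\omega2\big)\Big)
\in E\oplus E\qquad(r\in\QQ_2/\ZZ_2,\ i,j\in\ZZ).$$
For $\beta_0=\frac18+\frac\omega2$, the pairs $(\beta_0,-\beta_0)$ and
$(\beta_0,3\beta_0)$ lie in $\cZ$. The next lemma refines \cite[Lemma 2.3]{ZYD}.

\begin{lem}\label{zeros}
In Setting~\ref{set6}, $a\in A$ is vanishing if and only if
$(\phi(a),\phi(ay))\in\cZ$ for some $\cO$-linear map $\phi:A\to E$.
\end{lem}
\begin{proof}
The trace form on $\cO$ is perfect, so every $\lambda$ has the form $\Tr\circ\,\phi$.
The sum in Setting~\ref{set} is then $\tau(\phi(a))+\tau(\phi(ay))$, where
$\tau(\beta)=\sum_{j=0}^2e(\Tr(\omega^j\beta))$. If it is zero, its six terms form three
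opposite pairs, by Lemma~\ref{sums}. The three terms of $\tau(\beta)$ have product $1$,
so the pairs cannot all have one term in each triple. Hence each triple contains an
opposite pair. For $\beta=r+s\omega$ with $r,s\in\QQ_2/\ZZ_2$, we have
$\Tr((\omega-\omega^2)\beta)=-3s$. So the terms $j=1,2$ are opposite exactly when
$s=\frac12$, and then $\tau(\beta)=-e(2r)$. Finally, $\tau(\omega\beta)=\tau(\beta)$,
and $e(2r)+e(2r')=0$ means $r'=r\pm\frac14$.
\end{proof}

\begin{pro}\label{S3}
In Setting~\ref{set6} with $H\cong S_3$, either $\rho(A)=0$ or $\rho(A)\ge\frac38$.
\end{pro}
\begin{proof}
Let $Z=\cent Ay$ and assume $\rho(A)>0$. By \cite[Proposition 3.8]{YZD},
$A=Z\oplus Zx$ and $Z$ embeds in no group $C_4\times(C_2)^t$. So $A\cong Z\otimes\cO$,
with $y$ acting by complex conjugation, and we may replace $A$ by a quotient
$(\cO/4)^2$ or $\cO/8$.

In the first case, $a_1\bar a_2-\bar a_1a_2$ is a unit for $\frac6{16}$ of the elements
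$a=(a_1,a_2)$. For these, $(\phi(a),\phi(ay))$ takes every value in $E_2\oplus E_2$,
including $(\frac\omega2,\frac14+\frac\omega2)\in\cZ$. In the second case, let
$a\equiv\pm\sqrt{-3}\pmod4$. Then $\bar a\in\{-a,3a\}$, and the choice
$\phi(a)=\beta_0$ shows that $a$ is vanishing. The elements $a\omega^j$ fill $6$ of the
$16$ classes modulo $4$.
\end{proof}

Now let $H\cong C_6$ and $\cR=\cO[y]$, a local ring. Let $\cE=E\oplus E$, with $y$
exchanging the summands. The maps $a\mapsto(\phi(a),\phi(ay))$ are exactly the
$\cR$-homomorphisms $A\to\cE$. If $A\le\cE$, then $\phi$ extends to $\cE$, and so these
maps are the multiplications by elements of $\cR$. Thus $b\in\cE$ is vanishing, in any
finite submodule containing it, if and only if $b\cR$ meets $\cZ$. Write
$b(\beta,d)=(\beta,\beta+d)$, and call $d$ the \emph{difference} of this element. For
$\xi,\eta\in\cO$,
\begin{equation}\label{act}
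b(\beta,d)\,(\xi+\eta(y-1))=b(\xi\beta+\eta d,\ (\xi-2\eta)d).
\end{equation}

\begin{lem}\label{X}
The element $b(\beta,d)$ is vanishing if $4d\ne0$, and is not vanishing if $2d=0$. The
element $b(\beta,\frac14)$ is vanishing if and only if $\beta$ lies in
$$X=E_2\ \cup\ (\pm\tfrac18+E_1)\ \cup\ \bigcup_{n\ge4}(2^{-n}+E_{n-1}).$$
\end{lem}
\begin{proof}
Consider an element of $\cZ$. If $4r=0$, exactly one of its entries has order $4$, so
its difference has order $4$. If $4r\ne0$, its difference has order $4$ when
$\omega^i=\omega^j$, and order $o(r)$ otherwise. By (\ref{act}), this settles the case
$2d=0$. If $4d\ne0$, then $b(\beta,d)\cR$ contains all pairs $(\eta d,-\eta d)$, and
one of them is $(\beta_0,-\beta_0)$.

Let $b=b(\beta,\frac14)$. By (\ref{act}), the elements of $b\cR$ with difference
$\frac14$ are the $b(\beta',\frac14)$ with $\beta'\in\beta+I$, where
$I=\cO(2\beta+\frac14)+4\cO\beta$. If $\beta\in E_2$, then $I=E_2$, and we can take
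$\beta'=\frac\omega2$.

Suppose that $\beta$ has order $2^n\ge8$. An element of $b\cR\cap\cZ$ has a difference
of order $4$, so it is a unit multiple of $b$. It therefore has order $2^n$, and
$\omega^i=\omega^j$. Multiplying it by $\pm\omega^{-i}$, we see that $b$ is vanishing
if and only if $\beta+I$ meets $\QQ_2/\ZZ_2+\frac\omega2$. For $n\ge4$ we have
$I=E_{n-1}$, and the condition reads $\beta\in2^{-n}+E_{n-1}$. For $n=3$ we have
$I\le E_2$, so the condition requires $\beta\in\frac18+E_2$. In that case $I=E_1$, and
the condition reads $\beta\in\pm\frac18+E_1$.
\end{proof}

Counting by orders, for $f\ge3$ and $0\le j\le f$ we find
\begin{equation}\label{count}
|(X+E_j)\cap E_f|=\tfrac13\big(4^f+2\cdot4^{\max(j,1)}\big).
\end{equation}

\begin{pro}\label{C6}
Assume Setting~\ref{set6} with $H\cong C_6$.
\begin{description}
\item[(1)] Either $\rho(A)=0$ or $\rho(A)>\frac14$.
\item[(2)] Let $f\ge3$ and $B_f=\{b(\beta,d)\mid\beta\in E_f,\ d\in E_2\}$. Let $C$ be
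a finite $\cO$-module with $2^fC=0$, on which $y$ acts trivially. Then
$$\rho(B_f\oplus C)=\frac14+\frac1{2\cdot4^f|C|}\sum_{c\in C}\max(o(c),2)^2.$$
\end{description}
\end{pro}
\begin{proof}
(1) Let $\rho(A)>0$. Passing to a quotient, we may assume that $A\le\cE$ and that $A$
meets $\cZ$. The difference maps $A$ onto some $E_s$ with $s\ge2$. If $s\ge3$, then
$\rho(A)\ge\frac34$ by Lemma~\ref{X}. Let $s=2$. Three quarters of the elements of $A$
have a difference of order $4$, and multiplication by units of $\cO$ preserves
vanishing. Hence $\rho(A)=\frac34|X\cap Y|/|Y|$, where
$Y=\{\beta\mid b(\beta,\frac14)\in A\}$ is a coset of some $E_f$ and meets $X$.
By the definition of $X$, there are three possibilities: $Y\subseteq X$; or
$Y=\frac18+E_2$, and half of $Y$ lies in $X$; or $Y=E_f$ with $f\ge3$, and more than a
third of $Y$ lies in $X$ by (\ref{count}).

(2) Let $b=b(\beta,d)\in B_f$ and let $c\in C$ have order $2^j$. The images of $(b,c)$
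under homomorphisms to $\cE$ are the elements $br+b(\gamma,0)$ with $r\in\cR$ and
$\gamma\in E_j$. Such an element can lie in $\cZ$ only if $d$ has order $4$ and $r$ is
a unit. So for $d=\frac14$ the element $(b,c)$ is vanishing if and only if
$\beta\in X+E_j$. Scale by units as in (1), and apply (\ref{count}).
\end{proof}

We now drop the restrictions of Setting~\ref{set6}; compare
\cite[Proposition 3.2]{ZYD}.

\begin{pro}\label{six}
Let $|H|=6$, and suppose that $A$ is generated by its non-vanishing elements. If
$\rho(A)>0$, then $\rho(A)>\frac14$, and $\rho(A)\ge\frac38$ when $H\cong S_3$.
\end{pro}
\begin{proof}
Let $x,y\in H$ have orders $3$ and $2$, and write $a_p$ for the $p$-part of $a\in A$.
Suppose that $a_3(x-1)$ generates a nonzero submodule $M$, and let $M/L$ be a simple
quotient. It has order $3$ and is centralized by $x$. Choose $\lambda$ zero on $L$ and
on $\oh{3'}A$, but not on $M$. For $b\in\{a,ay\}$ we have
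$\lambda(bx^i)=\lambda(b)+i\lambda(b(x-1))$, where $\lambda(b(x-1))$ has order $3$. So
$a$ is vanishing. By the hypothesis, it follows that $x$ centralizes $\oh3A$.

The $3$-part of any image of $a$ in $\cM$ therefore has at most two distinct
coefficients. By Lemma~\ref{sums}, a null image has type $R_2+R_2+R_2$, and so its
$2$-part is null. Thus $a$ is vanishing if and only if $a_2$ is. Write
$\oh2A=C\oplus D$, with $C=\cent{\oh2A}x$ and $D=[\oh2A,x]$. An element $c\in C$ with
$cy\ne c$ is vanishing, as we can arrange $\lambda(cy-c)=\frac12$. By the hypothesis
again, $H$ acts trivially on $C$. So $\rho(A)=\rho(D)$, and Propositions~\ref{S3}
and~\ref{C6} apply.
\end{proof}

\subsection{Order $8$}

\begin{pro}\label{eight}
Let $|H|=8$ and let $|A|$ be odd. Then $\rho(A)>0$ if and only if $A$ has a section of
the form {\rm(\ref{forb})}.
\end{pro}
\begin{proof}
The element $\frac13(h_1-h_2)+\frac15(h_3+2h_4+3h_5+4h_6)$ is null, and it generates the
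module (\ref{forb}). For the converse, let $z$ be null of odd order. We show that
$z\ZZ H$ has a section of that form.

By Lemma~\ref{sums}, $z$ has type $R_3+R_5$, on subsets $S$ and $T$ of $H$ of sizes $3$
and $5$. We work modulo constants; this is harmless because (\ref{forb}) has no trivial
composition factor. Writing $\hat S$ and $\hat T$ for the sums of $S$ and $T$, the
$3$-part and the $5$-part of $z$ become
$$f=c\hat S+\tfrac13(s-s'),\qquad g=d\hat T+\tfrac15(t_1+2t_2+3t_3+4t_4),$$
with distinct $s,s'\in S$ and distinct $t_i\in T$. If $3c=0$, then
$f=\frac13(h_1-h_2)$ for distinct $h_1,h_2\in S$. Otherwise $\frac13\hat S$ is a multiple
of $f$. Likewise, either $g=\frac15(h_3+2h_4+3h_5+4h_6)$ for distinct $h_i\in T$, or
$\frac15\hat T$ is a multiple of $g$.

\smallskip
(i) Suppose that $S=\{s_1,s_1u,s_2\}$ for an involution $u$. Then
$\hat S(1-u)=-\hat T(1-u)=s_2(1-u)$. If $3c\ne0$, it follows that $f\ZZ H$ contains a
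copy of $(1-u)\FF_3H\cong(s_1-s_1u)\FF_3H$. If $5d\ne0$, then $g\ZZ H$ contains a copy
of $(1-u)\FF_5H$. This maps onto the module generated by
$(h+2h')(1-u)=h+2h'+3h'u+4hu$, where $h\la u\ra$ and $h'\la u\ra$ are the two cosets
contained in $T$. In all cases we obtain (\ref{forb}) with $h_1,h_2\in S$ and
$h_3,\dots,h_6\in T$.

\smallskip
(ii) Otherwise $H$ has no Klein four-subgroup, since two elements of $S$ would lie in
one left coset of it. So $H$ is $C_8$ or $Q_8$, with unique involution $u$, and $S$ meets
three cosets of $\la u\ra$.

As $T$ contains a coset of $\la u\ra$, we have $g(1-u)\ne0$. So $g\ZZ H$ has a
composition factor $V$ on which $u$ acts as $-1$, and $\dim V>1$. A suitable $w\in H$ of
order $4$ has eigenvalue $-2$ on $V$. The element $v=(1+2w)(1-u)\in\FF_5H$ satisfies
$vw=-2v$, so Frobenius reciprocity gives $V\cong v\FF_5H$. The support of $v$ is
$\la w\ra$. Taking $h_1\notin\la w\ra$ and $h_2=h_1u$, it now suffices to find a section
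$(1-u)\FF_3H$ in $f\ZZ H$.

If $3c=0$ this is clear, as $1-h$ divides $1-u$ for every $h\ne1$. Otherwise
$f=3^{-k}\xi$ with $k\ge2$ and $\xi=c_1s_1+c_2s_2+c_3s_3$, where $S=\{s_1,s_2,s_3\}$ and
$\{c_1,c_2,c_3\}=\{c_0,c_0\pm3^{k-1}\}$ for an integer $c_0$ prime to $3$. Let
$\Lambda=\ZZ_3H/(1+u)$. Then $f\ZZ H$ maps onto $(3^{-k}\xi\Lambda+\Lambda)/\Lambda$, and
this contains $3^{-1}\Lambda/\Lambda\cong(1-u)\FF_3H$ provided that $3\in\xi\Lambda$.

For $H=Q_8$, the quaternion norm $\xi\bar\xi=3c_0^2+2\cdot9^{k-1}$ is $3$ times a unit,
as required. For $H=C_8$, the ring $\Lambda$ is the product of the two unramified rings
$\ZZ_3[X]/(X^2\pm\sqrt{-2}X-1)$. After renumbering, and up to a unit,
$\xi=\pm c_1\pm c_2X\pm c_3X^2$. If $3\notin\xi\Lambda$, then $\xi\equiv0\pmod9$ in one
factor, so $c_1\equiv\pm c_3$ and $c_2^2\equiv-2c_3^2\pmod9$. The first congruence
forces $k\ge3$. Then $c_2\equiv c_3\pmod9$, and the second gives
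$3c_3^2\equiv0\pmod9$, a contradiction.
\end{proof}

\subsection{Simple groups}

\begin{lem}\label{almost}
Let $X$ be almost simple with socle $S$, and suppose that $y\in\fitt{X/S}$ fixes a
member of every $X$-orbit on $\irr S$. Then no nontrivial subgroup of $\la y\ra$ is
normal in $X/S$, and $y^2=1$.
\end{lem}
\begin{proof}
A normal subgroup of $X/S$ inside $\la y\ra$ fixes all of $\irr S$, so it is trivial by
Lemma~\ref{simple}(1). For the second claim we may therefore assume that $\Out(S)$ is
nonabelian. We use the description of $\Aut(S)$ in \cite[Section 2.5]{GLS}. The group
$S$ has type $A_n$ $(n\ge2)$, $D_n$ or $E_6$, untwisted or twisted by a graph
automorphism of order $2$, with field parameter $p^f$. Let $\Gamma\nor\Aut(S)$ be
generated by the inner-diagonal automorphisms and those induced by graph automorphisms
of the algebraic group. Then $\Aut(S)/\Gamma$ is cyclic of order $f$, generated by the
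Frobenius map. Also, $\Gamma/S$ has a cyclic subgroup of index at most $2$ or embeds in
$S_4$.

Let $\varphi$ be the Brauer character of $S$ afforded by the simple module whose highest
weight is the highest root. This weight is $p$-restricted and invariant under graph
automorphisms, so $\Gamma$ fixes $\varphi$. By Steinberg's theorem \cite{St}, the first
$f$ Frobenius twists of the module are pairwise non-isomorphic $S$-modules. Hence
$\Gamma$ is the full stabilizer of $\varphi$.

Each $\theta\in\irr S$ is fixed by a conjugate of $y$, and this conjugate is congruent
to $y$ modulo $\Gamma$. So $y$ stabilizes every $\Gamma$-orbit on $\irr S$. It
therefore fixes every $\Gamma$-invariant class function, and in particular $\varphi$
extended by zero. Thus $y$ lies in the nilpotent normal subgroup
$U=\fitt{X/S}\cap\Gamma/S$ of $X/S$. By the structure of $\Gamma/S$, the squares of $U$
generate a cyclic group. So $\la y^2\ra\nor X/S$, and $y^2=1$.
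\end{proof}

\begin{lem}\label{alt}
If $n\ge9$, then $|{\bf N}^*(A_n)|<|A_n|/9$.
\end{lem}
\begin{proof}
We follow \cite[Section 3]{MTV}. Suppose that $s\in A_n$ has a cycle of length $t\ge4$.
There is a $t$-core partition of $n$ \cite[Theorem 1]{GO}, and its character $\chi$
vanishes at $s$ by the Murnaghan--Nakayama rule. If $\chi$ splits on $A_n$, both
constituents vanish at $s$, because $t$ is not a diagonal hook length
\cite[Theorem 2.5.13]{JK}. So the elements of ${\bf N}^*(A_n)$ have only cycles of
length at most $3$. In $A_9$ there are $14652$ such elements, out of $181440$. Their
proportion $u_n$ in $S_n$ satisfies $nu_n=u_{n-1}+u_{n-2}+u_{n-3}$ with
$u_0=u_1=u_2=1$, which gives $u_n<\frac1{20}$ for $n\ge10$.
\end{proof}

\begin{lem}\label{line}
Let $V$ be a nontrivial absolutely irreducible $A_7$-module over a finite field $\FF$.
Then some one-dimensional subspace of $V$ is stabilized by no element of order $6$.
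\end{lem}
\begin{proof}
Assume the contrary. The $105$ cyclic subgroups of order $6$ are conjugate, and the
conjugate elements $(123)(45)(67)$ and $(346)(12)(57)$ generate $A_7$. So every
eigenspace of an element of order $6$ has size at most $t=|V|^{1/2}$. By convexity,
such an element has at most $2(t-1)$ eigenvectors. Hence $t^2-1\le210(t-1)$, and
$|V|\le209^2$.

A proper subgroup of $A_7$ of order divisible by $7$ lies in a subgroup
${\rm PSL}_3(2)$, and so has no element of order $6$. Therefore an element of order $7$
has no eigenvector in $V$. So the characteristic $p$ is not $7$, and $3$ divides
$\dim V$ if $p=2$. By \cite{Mod,At}, the nontrivial degrees are $4,6,14,20$ for $p=2$.
They are $6$ or at least $10$ for $p=3$, and $6$ or at least $8$ for $p=5$ and $p>7$.
Thus $\dim V=6$, and $V$ is the deleted permutation module. This module has a line with
stabilizer $A_6$, and $A_6$ has no element of order $6$, a contradiction.
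\end{proof}

\section{Proof of the main theorems}

We first determine $\K G$ when $\nu(G)>\frac19$. This inequality passes to factor groups
and implies $[G:\K G]\le8$.

\begin{pro}\label{nilp}
If $\nu(G)>\frac19$ and $K=\K G$ is nilpotent, then $K$ is abelian or of Suzuki type.
\end{pro}
\begin{proof}
Let $K$ be nonabelian. Put $M=[K',K]$, $\overline K=K/M$ and $Z/M=\z{\overline K}$. A
nonlinear $\theta\in\irr{\overline K}$ vanishes off $\z\theta$, which has index
$\theta(1)^2$ \cite[(2.30), (2.31)]{Is}. By Lemma~\ref{basic}(2), the image of $\N G$
lies in the union of the at most $[G:K]$ conjugates of $\z\theta$. Hence
$\nu(G)\le\theta(1)^{-2}$, and $\theta(1)=2$.

If $\overline K$ had an abelian subgroup of index $2$, all its nonlinear irreducible
characters would vanish outside that subgroup, and $\N G$ would not generate $K$. So it
has none, and $[K:Z]=8$ by \cite[Theorem 12.11]{Is}. For the same reason $W=K/Z$ is
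elementary abelian, and elements of $\overline K$ with independent images in $W$ do not
commute. Every element of $\Lambda^2W$ is decomposable, so $K'/M\cong\Lambda^2W$. It
follows that each of the seven subgroups of order $2$ of $W$ is the image of some
$\z\theta$. As some $x\in\N G$ lies outside $Z$, all seven are conjugate to
$\la xZ\ra$. Thus $[G:K]=7$ and $G$ acts nontrivially on $W$.

It remains to prove that $M=1$. Suppose not. Passing to a quotient, we may assume that
$M$ is minimal normal in $G$, and so central in $K$. The images of $\N G$ are still
non-vanishing and still generate $K$. The three subgroups lemma gives $[K',Z]=1$. So
commutation induces a nonzero $G$-equivariant biadditive map $W\times K'/M\to M$, and
$|M|$ is $2$ or $8$.

We claim that $[x,K']=M$ for all $x\in K-Z$. If $|M|=2$, this follows from the
transitivity of $G$ on $W-\{1\}$. If $|M|=8$, identify $W$, $K'/M\cong W^*$ and $M$ with
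$\FF_8$, so that a generator of $G/K$ acts as $\zeta$, $\zeta^{-1}$ and $\zeta^s$. The
map has the form $(a,b)\mapsto\sum_{0\le i,j\le2}c_{ij}a^{2^i}b^{2^j}$, and $c_{ij}\ne0$
implies $2^i-2^j\equiv s\not\equiv0\pmod7$. Only one pair $(i,j)$ satisfies this
congruence. So the map is a monomial, and the claim follows. By Lemma~\ref{basic}(3) we
get $\N G\subseteq Z$, a contradiction.
\end{proof}

The next statement also follows from \cite{YZ,Ro}.

\begin{pro}\label{solv}
If $G$ is solvable and $\nu(G)>\frac19$, then $\K G$ is nilpotent.
\end{pro}
\begin{proof}
Let $G$ be a minimal counterexample. The image of $\K G$ in each proper quotient is
nilpotent. So $\Phi(G)=1$, and $G$ has a unique minimal normal subgroup $V$. Then
$H=G/V$ acts faithfully and irreducibly on $\irr V$. The group $B=\K H$ is nilpotent, so
its order is prime to $|V|$. Hence the abelian group $\z B$ has a regular orbit on
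$\irr V$. Let $B_0$ be the stabilizer in $B$ of a point of this orbit. By
Lemma~\ref{basic}, the image of $\N G$ in $H$ lies in the union of the conjugates of
$B_0$.

As $\K G\not\le V$, we have $B_0\ne1$. So $B$ is nonabelian, and it is of Suzuki type by
Proposition~\ref{nilp}. Since $B_0\cap\z B=1$, the group $B_0$ is abelian, and
$|B_0|=2$ by Remark~\ref{suz}. Its centralizer contains $B_0\z B$, of order at least
$16$, and $|H|\ge448$. Thus $\nu(G)\le\frac1{16}+\frac1{448}<\frac19$, a contradiction.
\end{proof}

\begin{pro}\label{mono}
Suppose that $G$ has a unique minimal normal subgroup $M$, that $M$ is nonabelian and
that $G/M$ is solvable. If $\nu(G)>\frac19$, then $G\cong A_7$.
\end{pro}
\begin{proof}
Write $M=S_1\times\dots\times S_t$ with $S_i\cong S$ simple, and let $K=\K G$. By the
last two propositions, $KM/M$ is nilpotent of class at most $2$.

Let $B$ be the group induced by $K$ on the set of factors $S_i$. Let $\Delta_1$ be a
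set of representatives of the $B$-orbits, with stabilizer $B_1$. Then
$B_1\cap\z B=1$, so $B_1$ is abelian. Let $\Delta_2$ represent the $B_1$-orbits outside
$\Delta_1$. Only the identity of $B$ stabilizes both sets. The group $S$ has at least
three character degrees \cite[Corollary 12.6]{Is}. Choose $\theta\in\irr M$ whose
components have three different degrees on $\Delta_1$, on $\Delta_2$ and on the
remaining factors. An element of $K$ that fixes a conjugate of $\theta$ normalizes every
$S_i$. By Lemma~\ref{basic}(2), $K$ normalizes every $S_i$.

Let $x\in\N G$ and $X_i=\norm G{S_i}/\cent G{S_i}$. The image $y_i$ of $x$ in $X_i/S_i$
lies in $\fitt{X_i/S_i}$. Given $\psi\in\irr{S_i}$, apply Lemma~\ref{basic}(2) to a
character of $M$ whose components are all $G$-conjugate to $\psi$. This shows that $y_i$
fixes an $X_i$-conjugate of $\psi$. By Lemma~\ref{almost}, $x^2\in M$, and $x\in M$ if
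$\Out(S)$ is abelian.

Suppose first that $S$ has characters of defect zero for all primes. By
Lemma~\ref{basic}(4), $\la x\ra\cap M=1$, and so $x^2=1$. We count as Brauer and Fowler
do. If a coset of $M$ contains $n$ solutions of $x^2=1$, then the product of any two of
them lies in $M$ and is inverted by the first. Hence
$$n^2\le\sum_{g\in M}|\cent Mg|\le12^{-t}|M|^2$$
by Lemma~\ref{simple}(2), and $\nu(G)\le12^{-t/2}\nu(G/M)$. It follows that $t=1$ and
$\nu(G/M)>\frac13$. So $\K{G/M}$ has index at most $2$, and $xM$ is central in $G/M$ by
Lemma~\ref{central}. Lemma~\ref{almost} now gives $x\in M$. Thus $\N G=\{1\}$, a
contradiction.

So $S$ is one of the groups listed in Lemma~\ref{simple}(3), and $|\Out(S)|\le2$. Then
$\N G\subseteq M$, and Lemma~\ref{basic}(2), applied to the same characters of $M$,
gives $\N G\subseteq{\bf N}^*(S_1)\times\dots\times{\bf N}^*(S_t)$. By
Lemmas~\ref{simple}(4) and~\ref{alt}, $S\cong A_7$ and
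$\frac19<\nu(G)\le\frac{193}{1260}[G:M]^{-1}$. Hence $G=M\cong A_7$.
\end{proof}

\begin{pro}\label{nonsolv}
If $G$ is nonsolvable and $\nu(G)>\frac19$, then $G\cong A_7\times Z$ with $Z$ abelian.
\end{pro}
\begin{proof}
We use induction on $|G|$. If all proper quotients of $G$ are solvable, then
Proposition~\ref{mono} applies. So let $L$ be a minimal normal subgroup with
$G/L=A_7\times Z$, where $Z$ is abelian. Since $(386-210)/2520<\frac19$, some element of
$\N G$ projects to an element of order $6$ of $A_7$. By Lemma~\ref{basic}(2):
\begin{quote}
$(*)$ the stabilizer in $G/L$ of any $\theta\in\irr L$ projects onto a subgroup of $A_7$
that contains an element of order $6$.
\end{quote}

Suppose that $L$ is nonabelian and that $A_7$ permutes its simple factors nontrivially.
If the $A_7$-orbits have length $7$, let $\Delta$ consist of one factor. Its stabilizer
projects onto $A_6$. If they are longer, let $\Delta$ be an orbit of an element of order
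$7$. Its stabilizer projects onto a subgroup of order divisible by $7$. This subgroup is
proper, as otherwise the derived subgroup of the stabilizer would be $A_7$. In both
cases a character that is nontrivial exactly on the factors in $\Delta$ violates $(*)$.

Suppose that $L$ is nonabelian and that $A_7$ fixes all its factors. By Schreier's
conjecture the preimage of $A_7$ is $L\times J$, with $A_7\cong J\nor G$. Induction
applied to $G/J$ shows that $L\cong A_7$, and $G$ induces only inner automorphisms on
$L$ and on $J$. So $G$ maps onto $A_7\times A_7$, and
$\nu(G)\le(\frac{193}{1260})^2$, which is too small.

Hence $L$ is abelian. Over its endomorphism field, $\irr L$ is an absolutely irreducible
$A_7$-module on which $Z$ acts by scalars. By $(*)$ and Lemma~\ref{line}, $A_7$ acts
trivially. If $Z$ acted nontrivially, Lemma~\ref{basic} would give
$\nu(G)\le\frac12\cdot\frac{193}{1260}$. So $L$ is central, of prime order.

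Let $C$ be the preimage of $Z$, and let $J$ be the last term of the derived series of
$G$. Then $G=CJ$, and $[C,J]=1$ by the three subgroups lemma. For $c\in C-\z C$ and
$g\in J$, the coset $cgL$ lies in one conjugacy class. So $\N G\subseteq\z CJ$, and
$\nu(G)\le\frac{193}{1260}[C:\z C]^{-1}$. This forces $C$ to be abelian, and hence
central. If $C\cap J\ne1$, then $J$ is $2.A_7$ or $3.A_7$. The character of $J$ in
Lemma~\ref{simple}(4) extends to $G$, and the extension vanishes on all elements that
project to elements of order $6$, a contradiction. So $G=J\times C$.
\end{proof}

\begin{lem}\label{index7}
Let $G$ be nonabelian, with a normal subgroup $K$ of index $7$ that is abelian or of
Suzuki type, and suppose that $\oh7K\le\z G$. If {\rm(b1)} or {\rm(b2)} holds, then
$\Pv G$ is as stated in Theorem~A. Otherwise $\nu(G)<\frac1{28}$.
\end{lem}
\begin{proof}
The group $H=G/K$ moves some linear character of $K$, so $\N G\subseteq K$. The set
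$\pi$ consists of those $p\in\{2,3,5\}$ for which $\oh p{K/K'}$ has a nontrivial
composition factor. By Proposition~\ref{seven}, $\rho(K/K')=0$ exactly when (b1) or (b2)
holds. If neither holds, then $\rho(K/K')>\frac34$ and $\nu(G)<\frac1{28}$.

Assume (b1) or (b2). If $K$ is abelian, then $\N G=K$ and we are done. Let $K$ be of
Suzuki type, and take $x\in K-\z K$ and $\theta\in\irr K$. If $\theta$ is linear, then
$\theta^G(x)\ne0$ because $\rho(K/K')=0$. If $\theta$ is nonlinear, then by
Remark~\ref{suz} exactly one of the seven conjugates of $\theta$ is nonzero at $x$. So
$x\in\N G$ by Lemma~\ref{ind}. The same lemma, applied to $\z K$, gives
$$\Pv G=\frac67+\frac{\rho(\z K)}{56},$$
where $\z K$ is regarded as an $H$-module. In case (b1) we have $\pi=\{2\}$, and
$\rho(\z K)=0$. In case (b2), let $W=K/\z K$. The summands of $\z K$ belonging to $W^*$,
$W$ and $V_q$ have orders $8$, $8^k$ and $q^{6l}$, the first being $K'$. So
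$\rho(\z K)=\frac78(1-8^{-k})(1-q^{-6l})$ by Proposition~\ref{seven}.
\end{proof}

\begin{proof}[Proof of Theorems A and C]
Let $\nu(G)>\frac19$, $K=\K G$ and $m=[G:K]\le8$. If $G$ is nonsolvable, then (a) holds
by Proposition~\ref{nonsolv}. If $G$ is solvable, then $K$ is abelian or of Suzuki type
by Propositions~\ref{nilp} and~\ref{solv}. This is the first assertion of Theorem~C.

Let $G$ be solvable. When $m$ is a power of $p$, we have $\oh pK\le\z G$ by
Lemma~\ref{central}. We go through the values of $m$, using (\ref{nurho}) when $K$ is
abelian.
\begin{itemize}
\item If $m\le5$, then $\rho(K)=0$ by Lemma~\ref{small}. So
$\Pv G=\frac{m-1}m<\mathfrak a$.
\item If $m=6$, then either $\Pv G=\frac56<\mathfrak a$ or $\rho(K)>0$. In the latter
case Proposition~\ref{six} gives $\Pv G>\frac78$. It also gives $G/K\cong C_6$, because
$\frac16\cdot\frac58<\frac19$.
\item If $m=7$, then (b) holds by Lemma~\ref{index7}, and
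$\frac67\le\Pv G<\frac67+\frac1{64}<\frac78$.
\item If $m=8$, then $\Pv G\ge\frac78$, with equality only if $\rho(K)=0$. In that case
(c) holds with $A=K$, by Proposition~\ref{eight} and since $\z G\le K$.
\end{itemize}
This proves Theorem~C and the necessity of the conditions in Theorem~A.

Conversely, (a) gives $\Pv G=\Pv{A_7}$, and (b) is covered by Lemma~\ref{index7}. In
case (c), Proposition~\ref{eight} gives $A\subseteq\N G$, so $\nu(G)\ge\frac18$. Now $G$
is solvable and $K=\K G$ contains $A$, so $K$ is nilpotent of $2$-power index. By
Lemma~\ref{central}, $\oh2K\le\oh2{\z G}\le A$. Hence $K=A$ and $\Pv G=\frac78$.
\end{proof}

\begin{proof}[Proof of Theorem B]
(1) By \cite[Theorem A]{ZYD} and Theorem~A, no other values occur. For $m\ge2$, the value
$\frac{m-1}m$ is taken by a Frobenius group with kernel of prime order and complement of
order $m$ \cite[Section 2]{MTV}. Let $P\rtimes C_7$ be a Sylow $2$-normalizer in
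${\rm Sz}(8)$, and let $W=P/\z P$. Then $(P\times W^k\times V_q^{\,l})\rtimes C_7$
satisfies (b2) with parameters $k$, $l$, $q$. The corresponding values increase with $k$
and with $l$, so they form a well-ordered set. The smallest limit point arises from
$k=1$ and $l\to\infty$, and it equals $\frac67+\frac7{512}=\frac{3121}{3584}$.

(2) Let $G=(B_f\oplus C)\rtimes C_6$, with $B_f$ and $C$ as in Proposition~\ref{C6}(2).
The character $(b(\beta,d),c)\mapsto e(\Tr\beta)$ has trivial stabilizer in $C_6$. So
$\N G\subseteq B_f\oplus C$, and (\ref{nurho}) gives
$$\Pv G=\frac78+\frac1{12\cdot4^f|C|}\sum_{c\in C}\max(o(c),2)^2.$$
For $C=0$ this is $\frac78+\frac1{3\cdot4^f}$.

Fix an integer $s\ge0$ and positive integers $r_1\le r_2\le\cdots$, and put
$a_i=r_1+\dots+r_i$. For $n\ge3$ take $f=n+s$. Let $C$ have exponent $2^n$ and, for
$1\le i\le n$, exactly $r_i$ cyclic $\cO$-summands of exponent at least $2^{n-i+1}$. The
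elements of order at most $2^{n-i}$ then form a subgroup of index $4^{a_i}$ in $C$. For
$c\in C$ we have
$$4^{-n}\max(o(c),2)^2=1-3\sum_i4^{-i},$$
where $i$ runs over the integers with $1\le i\le n-1$ and $o(c)\le2^{n-i}$. Averaging
over $C$, we obtain
$$\Pv G=\frac78+\frac1{12\cdot4^s}\Big(1-3\sum_{i=1}^{n-1}4^{-i-a_i}\Big).$$
As $n\to\infty$, these values decrease strictly to a limit in
$(\frac78,\frac78+4^{-s})$. The base $4$ expansion of $\sum_{i\ge1}4^{-i-a_i}$ has only
the digits $0$ and $1$, and it determines the sequence $(r_i)$. There are continuum many
such sequences, and $s$ is arbitrary.
\end{proof}

\end{document}
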